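# Worst-case shadow norms for Pauli-invariant brickwork ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Pauli-invariant unitary ensemble, the shadow norm of an observable has a closed form once it is averaged over input states. Guarantees on sample complexity, however, depend on the worst input state. How deep must a random circuit be for the closed form to govern the worst case too? We show that depth $O(\log n)$ suffices for the standard one-dimensional brickwork of random two-qubit gates. For every $n$-qubit state and every traceless observable, the squared shadow norm is at most $3+1/n$ times its average. The same holds for every Pauli-invariant ensemble that ends with such a circuit. For brickwork circuits, the constant 3 and the logarithmic depth are both optimal. We give two applications. First, logarithmic-depth brickwork shadows attain the global Clifford variance bound, including its constant, without bias. Second, no other unbiased post-processing improves their worst-case variance by more than a factor $3+1/n$ for any observable.

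## I. Introduction

The classical shadow protocol [1] estimates many properties of a quantum state from randomized measurements. Its cost is set by the shadow norm, which depends on the observable, the state and the ensemble of random unitaries. This norm involves third moments of the ensemble and is rarely known.

Bu, Koh, Garcia and Jaffe [2] showed that much can be said when the ensemble is Pauli-invariant. The shadow channel is then diagonal in the Pauli basis, and its eigenvalues give the shadow norm of each Pauli operator. For a general observable they give only the norm *averaged over input states*. That average bounds the worst case from below, so it guarantees nothing for a particular unknown state.

This raises a question: is there a shallow ensemble for which the formula of Ref. [2] is also an upper bound, for all states and all observables?

We prove that the ordinary brickwork circuit of logarithmic depth is such an ensemble, up to a factor $3+1/n$. Appending this circuit to any Pauli-invariant ensemble gives the same property. The worst-case shadow norm of each observable is thus determined within a constant factor. We also show that, for brickwork circuits, neither the constant nor the order of the depth can be improved.

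As applications, we prove the worst-case variance bound that Bertoni et al. [3] anticipated for this ensemble, and we show that the usual reconstruction map is nearly optimal for every observable.

***Related work***—The average norm was introduced for locally scrambled ensembles in Ref. [4], and brickwork shadows were developed in Refs. [3,5,6]. Bertoni et al. [3] bounded the *average* squared norm by $O(\operatorname{Tr}O^2)$ at logarithmic depth and left the worst case open. Schuster, Haferkamp and Huang [7] obtained worst-case guarantees from approximate designs, with an estimator whose bias is controlled by the trace norm of $O$.

The closest result is due to Cho, Oh and Kim [8]. They proved a worst-case variance bound $O(\operatorname{Tr}O^2)$ for the unbiased estimator, using two layers of random Clifford unitaries on blocks of $\Theta(\log n)$ qubits. Their constant, as quoted in Ref. [9], exceeds 8. Our result goes further in three ways. It compares with the average norm of the given observable, which can be exponentially smaller than $\operatorname{Tr}O^2$. It covers the unstructured two-qubit brickwork. Its constant is sharp.

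Brickwork circuits were recently shown to form relative-error designs in logarithmic depth [10,11]. That property alone does not bound the variance of unbiased shadows [8, Proposition 1], and we do not use it. We do use the known spin model for moments of random circuits [12,13], and the biased domain-wall walks of Dalzell, Hunter-Jones and Brandão [14].

## II. Background: Classical shadows

One round of the protocol draws $U$ from an ensemble $\mathcal E$, applies it to an $n$-qubit state $\rho$, and measures in the computational basis. For outcome $z$, put $\hat\sigma=U^\dagger|z\rangle\langle z|U$. The shadow channel is $\mathcal M[\rho]=\mathbb E\,\hat\sigma$, and $\hat o=\operatorname{Tr}[O\,\mathcal M^{-1}[\hat\sigma]]$ is an unbiased estimator of $\operatorname{Tr}[O\rho]$.

The identity component of $O$ does not affect the variance, so we take $O$ Hermitian and traceless. The variance is at most the squared shadow norm
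$$\|O\|^2_{\mathcal E_\rho}=\mathbb E\,\hat o^2 .$$
Estimating $m$ observables to accuracy $\Delta$ takes $O(\Delta^{-2}\log m\cdot\max_i\|O_i\|^2_{\mathcal E_\rho})$ rounds [1].

Let $P_a$, $a\in\mathbb F_2^{2n}$, be the Hermitian Pauli operators. An ensemble is Pauli-invariant if $U$ and $UP_a$ have the same distribution for all $a$. Theorem 1 and Proposition 4 of Ref. [2] state that then $\mathcal M[P_a]=W_{\mathcal E}[a]P_a$, where
$$W_{\mathcal E}[a]=2^{-n}\,\mathbb E_U\sum_z\langle z|UP_aU^\dagger|z\rangle^2,$$
and that the average of $\|O\|^2_{\mathcal E_\rho}$ over Pauli conjugates of $\rho$ is
$$\|O\|^2_{\mathcal E}=\frac1{4^n}\sum_a\frac{|\operatorname{Tr}[OP_a]|^2}{W_{\mathcal E}[a]} .\tag{1}$$
This is also the value of $\|O\|^2_{\mathcal E_\rho}$ at $\rho=\mathbb I/2^n$.

## III. Main results

### A. The worst-case shadow norm

***Brickwork ensemble***—Place an even number $n$ of qubits on a ring. The ensemble $\mathcal B_T$ has $T$ layers of independent, uniformly random two-qubit Clifford gates, acting alternately on the odd and even bonds. This is the ensemble of Ref. [3]. Haar-random gates give the same shadow norms, because the Clifford group is a 3-design [15].

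We say that $\mathcal E$ *ends with* $\mathcal B_T$ if its unitaries have the form $UV$, where $U\sim\mathcal B_T$ and $V$ is any random unitary independent of $U$.

**Theorem 1.** *There are absolute constants $K,n_0$ such that the following holds for even $n\ge n_0$ and $T\ge K\log n$. Let $\mathcal E$ be $\mathcal B_T$, or any Pauli-invariant ensemble that ends with $\mathcal B_T$. Then $W_{\mathcal E}[a]\ge(1-n^{-2})2^{-n}$ for all $a$, and every traceless observable satisfies*
$$\|O\|^2_{\mathcal E}\;\le\;\max_\rho\|O\|^2_{\mathcal E_\rho}\;\le\;\Big(3+\frac1n\Big)\|O\|^2_{\mathcal E}.\tag{2}$$

To state optimality, let $R_T$ be the largest value of $\|O\|^2_{\mathcal E_\rho}/\|O\|^2_{\mathcal E}$ for $\mathcal E=\mathcal B_T$, over all states and nonzero traceless observables.

**Proposition 2.** *For all $T\ge1$ we have $R_T\ge\frac n3(\frac25)^T$, so a bounded ratio requires $T=\Omega(\log n)$. For $T\ge K\log n$ we have $R_T\ge3-O(n^{-2})$.*

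Both statements are proved in Appendices A–E.

### B. Outline of the proof

The shadow norm is a quadratic form. Its kernel contains the probability $p(a,b)$ that the circuit diagonalizes both $P_a$ and $P_b$. We must compare this form with the diagonal form whose entries are $W_{\mathcal E}[a]$. These entries vary exponentially with the intervals on which $a$ vanishes, so closeness to Haar moments is not enough.

We sort pairs $(a,b)$ by the intervals on which $a$, $b$ or $a+b$ vanishes. Where $a+b$ vanishes, the two forms coincide, and we remove such regions by conditioning on gates (Appendix A). For what remains we prove two estimates.

1. A signed spin expansion shows that $p(a,b)$ has a simple form on most of the ring (Appendix B). This keeps the cancellations between Pauli terms but does not give sharp decay rates.
2. A dominating spin model with positive weights bounds $p(a,b)$ pointwise in terms of $W_{\mathcal E}$ (Appendices C and D). This gives the required rates but discards the cancellations.

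Interpolating between the two shows that only two kinds of pairs matter (Appendix E). Pairs with $a=b$ contribute 1 to the constant in Eq. (2). Pairs with no long vanishing interval contribute at most $2+o(1)$.

## IV. Applications

### A. Global Clifford performance from brickwork circuits

Global Clifford measurements satisfy $\|O\|^2_{\mathcal E_\rho}\le3\operatorname{Tr}O^2$ [1]. Inserting the lower bound on $W_{\mathcal E}$ into Eq. (1) gives the same bound, asymptotically, at logarithmic depth.

**Corollary 3.** *Under the assumptions of Theorem 1, every state and traceless observable satisfy*
$$\operatorname{Var}[\hat o]\le\|O\|^2_{\mathcal E_\rho}\le(3+2/n)\operatorname{Tr}O^2 .$$

In particular, $O(\Delta^{-2}\log m)$ rounds estimate the fidelities with any $m$ pure states, at a depth independent of $\Delta$.

Theorem 1 can be much stronger than this corollary. For $O=\sum_io_iZ_i$ and $\mathcal E=\mathcal B_T$ with $T=\Theta(\log n)$, it gives $\mathrm{poly}(n)\sum_io_i^2$, whereas $\operatorname{Tr}O^2=2^n\sum_io_i^2$. At this depth each $W_{\mathcal E}[a]$ is computable in polynomial time [3]. Equation (1) therefore efficiently determines the worst-case squared norm, within a factor $3+1/n$, for any observable with polynomially many Pauli terms.

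### B. Near-optimality of the reconstruction map

The same data admit many unbiased estimators, and one may try to tailor the estimator to $O$.

**Corollary 4.** *Under the assumptions of Theorem 1, let $\hat g(U,z)$ be any real estimator whose mean is $\operatorname{Tr}[O\rho]$ for every $\rho$. Then*
$$\max_\rho\operatorname{Var}[\hat o]\le(3+1/n)\max_\rho\operatorname{Var}[\hat g].$$

*Proof.* We use the known optimality of the canonical estimator at the maximally mixed state [16]. Let $X=\mathcal M^{-1}[O]$. Unbiasedness extends by linearity from states to $X$. So at $\rho=\mathbb I/2^n$,
$$\mathbb E[\hat g\hat o]=2^{-n}\operatorname{Tr}[OX]=\|O\|^2_{\mathcal E}=\mathbb E[\hat o^2],\qquad\mathbb E[\hat g]=0 .$$
Cauchy–Schwarz gives $\operatorname{Var}[\hat g]\ge\|O\|^2_{\mathcal E}$ at this state. Now apply Theorem 1. ∎

## V. Conclusion

After logarithmically many brickwork layers, the average shadow norm of a Pauli-invariant ensemble controls the worst case for every observable, with the optimal constant. Our proof is asymptotic, and the constants $K$ and $n_0$ that it yields are large. It also uses the one-dimensional geometry and assumes noiseless gates. The best value of $K$, other architectures, and noisy circuits are left open.

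## Appendix A: Reduction to a light cone

**The quadratic form.** Define
$$\mathsf S(\rho,X)=\mathbb E_U\sum_z\langle z|U\rho U^\dagger|z\rangle\langle z|UXU^\dagger|z\rangle^2 .$$
Then $\|O\|^2_{\mathcal E_\rho}=\mathsf S(\rho,\mathcal M^{-1}[O])$, and $\mathcal M^{-1}[O]$ is traceless. The upper bound in Eq. (2) therefore follows from
$$\mathsf S(\rho,X)\le(3+1/n)\,\mathsf S(\mathbb I/2^n,X)\quad\text{for all }\rho\text{ and traceless Hermitian }X.\tag{A1}$$

For a Clifford ensemble, let $L$ be the random set of $a$ for which $UP_aU^\dagger$ is diagonal. Put $p(a,b)=\Pr[a,b\in L]$ and $p(a)=p(a,0)=W_{\mathcal E}[a]$. For $X=\sum_ax_aP_a$ we have $\mathsf S(\rho,X)=\mathbb E\operatorname{Tr}[\rho(\sum_{a\in L}x_aP_a)^2]$. Hence
$$\mathsf S(\rho,X)=\sum_{a,b}x_ax_b\,p(a,b)\operatorname{Tr}[\rho P_aP_b],\qquad\mathsf S(\mathbb I/2^n,X)=\sum_ax_a^2\,p(a).\tag{A2}$$

Replacing $U$ by $UV$ replaces $\mathsf S(\rho,X)$ by $\mathbb E_V\mathsf S(V\rho V^\dagger,VXV^\dagger)$. This preserves Eq. (A1). By Eq. (A2), it also replaces each $W_{\mathcal E}[a]=\mathsf S(\mathbb I/2^n,P_a)$ by a convex combination of the old values. It therefore suffices to treat $\mathcal B_T$ at one depth $T=\Theta(\log n)$.

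**Parameters.** We fix, in this order, small constants $\theta,\delta>0$, a large $M$, a small $\varepsilon\le\delta^2$, and a large $K_0$. Let $T$ be the least odd integer above $K_0\log n$, let $k=\lfloor\varepsilon T\rfloor$, and let $n$ be large. The positive constants $c,c_0,c_1$ and those in $O(\cdot)$ do not depend on these choices.

Number the layers from the measurement backwards and call them *levels*, so that level $T$ acts on $\rho$ first. The *parents* of the gate on bond $y$ at level $t\ge2$ are the gates on bonds $y\pm1$ at level $t-1$. Partition the ring into *blocks* of between $k$ and $2k$ consecutive sites, such that no odd-level gate joins two blocks. The bonds of a block are its interior bonds and the bond at its right end. For a union of blocks, $|\cdot|$ counts sites. For a set $S$ of blocks, $|S|$ counts blocks.

**Conditioning.** Sort the terms of Eq. (A2) by the union $C$ of the blocks on which $a+b$ vanishes. The terms for which $C$ is the whole ring sum to $\mathsf S(\mathbb I/2^n,X)$.

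Fix any other $C$. Its terms sum to $\mathsf S(\rho_C,X)$, where $\rho_C$ retains the Pauli components of $\rho$ that vanish on exactly the blocks of $C$. Take the level-$T$ gates outside $C$ and all their ancestors, and let $\Omega$ be the union of the blocks they touch. Let $\mathcal G$ consist of these gates and all level-1 gates in $\Omega$.

Since $\mathcal G$ is closed under taking parents, $U=U_{\mathcal G}V$, where $V$ consists of the other gates. The unitary $V$ acts inside $C$, so it commutes with $\rho_C$. We condition on $V$ and absorb it into $X$. Outside $\Omega$, the strings $a$ and $b$ must then be equal and diagonal, and we fix their common value. Both $\mathsf S(\rho_C,X)$ and $\mathsf S(\mathbb I/2^n,X)$ are recovered by summing over this value and averaging over $V$.

From now on, $a$, $b$ and $\rho$ live on $\Omega$, and $p$ refers to $U_{\mathcal G}$. If $\Omega$ is the whole ring, then $x_0=0$, and we consider only $a,b\ne0$.

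**Patterns.** Let $A,B\subseteq\Omega$ be the unions of the blocks on which $a$ and $b$ vanish. We call $(A,B,C)$ the *pattern* of $(a,b)$. A *hole* is a maximal interval of $A$, of $B$, or of $C$. Put
$$\kappa=\sum_{\text{holes }I\text{ of }A,\,B\text{ and }C}\min(|I|,T).$$
If there is a hole, then $\kappa\ge k$, so constant factors can be absorbed into $2^{\delta\kappa}$.

**Proposition 5.** *The terms of Eq. (A2) with a given pattern have a sum of modulus at most $\Lambda\sum_ax_a^2p(a)$. Here $\Lambda=2^{-c\kappa}$ if the pattern has a hole, and $\Lambda=2+O(n^{-2})$ otherwise.*

This is proved in Appendix E.

**Heights.** The *height* $h(y)$ of a bond is the largest level of a gate of $\mathcal G$ on it, or 0 if there is none. Heights of neighbouring bonds differ by at most 1. Bonds of blocks outside $C$ have height at least $T-1$. Inside $C$ the height falls off with unit slope until it reaches 0 or 1.

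Let $J$ be the union of the blocks of $\Omega$ that touch a bond of height at most $2\delta T$. A hole of $C$ meets $\Omega$ in at most $3T$ sites. It meets $J$ only if it is longer than $T$, and then in $O(\delta T)$ sites. Thus
$$|C\cap\Omega|\le3\kappa,\qquad|J|=O(\delta\kappa).\tag{A3}$$

## Appendix B: The signed spin expansion

Let $p_t(a,b)$ be defined using only the gates of $\mathcal G$ of level at most $t$. Then $p_0$ is the indicator that $P_a$ and $P_b$ are diagonal. Each further gate averages the function over the Clifford group of its two qubits.

On one site, define six functions indexed by *spins*:
$$F_0=\mathbf 1[a=b=0],\qquad F_+=\tfrac14,\qquad F_-=\tfrac14\chi(a,b),$$
$$F_\alpha=\tfrac12\mathbf 1[a=0],\qquad F_\beta=\tfrac12\mathbf 1[b=0],\qquad F_\gamma=\tfrac12\mathbf 1[a=b].$$
Here $\chi=1$ for commuting Pauli operators and $\chi=-1$ otherwise. The spins form two families, $\{0,+,-\}$ and $\{\alpha,\beta,\gamma\}$. For the counting inner product these are unit vectors, with overlap $\frac14$ within a family and $\frac12$ between families. Each has overlap 1 with the one-site factor of $p_0$. For a spin configuration $\sigma$, write $F_\sigma=\bigotimes_iF_{\sigma_i}$.

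Let $G_I$ denote averaging over the Clifford group of an interval $I$ with $|I|\ge2$. This group has six orbits on pairs: four of linearly dependent pairs, and the independent commuting and anticommuting pairs. The six functions $F_s^{\otimes I}$ are invariant, and their Gram matrix is strictly diagonally dominant. So $G_I$ is the orthogonal projection onto their span.

Write $[s]=F_s\otimes F_s$. A gate maps $F_s\otimes F_{s'}$ to
$$\begin{cases}[s]&s=s',\\[2pt]\frac25\big([s]+[s']\big)&s,s'\text{ in different families},\\[2pt]\frac1{10}\big([s]+[s']-[s'']\big)+\frac15\sum_{u\in\text{other family}}[u]&\{s,s',s''\}\text{ a family}.\end{cases}\tag{B1}$$
To check this, take inner products with the six functions $[u]$. These are the three-replica weights of Refs. [12,13].

Repeated use of Eq. (B1) gives a weighted sum over *trajectories*, in which each gate selects one output spin. A *wall* is a bond whose two spins differ, and a *wall gate* is a gate whose two inputs differ. The absolute weights of a wall gate sum to at most $0.9$. Hence, from any starting configuration,
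$$\sum_{\text{trajectories}}|\text{weight}|\cdot0.9^{-\#\text{wall gates}}\le1.\tag{B2}$$

**Lemma 6.** *Consider a trajectory through levels $t+1,\dots,t'$.*

*(i) A final wall on bond $y$ is preceded by a chain of at least $\min(h(y),t'-1)-t$ wall gates at consecutive levels. The $u$-th gate of the chain, counted backwards, is within distance $u$ of $y$.*

*(ii) Suppose there are $m$ final walls of height at least $t'-1$, with at most two among any $r$ consecutive bonds. Then there are at least $\frac{mr}6\ln\frac{t'-t}r$ wall gates.*

*Proof.* (i) The last gate on $y$ left no wall there. So an adjacent gate at the next level changed a spin, and it is a wall gate. Repeat the argument for the wall on which that gate acts, down to level $t+2$.

(ii) The $u$-th gates of all $m$ chains lie at one level. For $u\ge r$, one gate serves at most $2\lceil(2u+1)/r\rceil\le6u/r$ chains. Sum $mr/(6u)$ over $r\le u<t'-t$. ∎

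The proof uses only that equal inputs are reproduced, so it applies to every spin model below. For small enough $\varepsilon$, part (ii) with $r=k$ has the following consequence.

> **(B3)** Suppose a trajectory from level $O(k)$ to level $T$ ends with a wall in each block of a set $S$ of blocks outside $C$. Then it has at least $Mk|S|$ wall gates.

**Lemma 7.** *There are a level $t_1=O(k)$ and expansions $p_{t_1}=\sum_\sigma w_1(\sigma)F_\sigma$ and $p=\sum_\sigma w(\sigma)F_\sigma$ such that*
$$\sum_\sigma|w_1(\sigma)|\,6^{\#\mathrm{walls}(\sigma)}\le2^{O(1+|J|)},\tag{B4}$$
$$\sum_{\sigma\text{ with a wall in each block of }S}|w(\sigma)|\le2^{O(1+|J|)-Mk|S|/10}\tag{B5}$$
*for every set $S$ of blocks outside $C$. The configurations in the first expansion are constant on each level-$t_1$ gate.*

*Proof.* On the span of the $F_\sigma$, let $\|u\|_*$ be the least value of $\sum|w(\sigma)|$ over expansions $u=\sum w(\sigma)F_\sigma$. Gates are contractions for this norm. So is $G_I$, because it is the limit of powers of the product of the gate projections inside $I$. Thus $\|1-G_I\|_*\le2$. Also, $1-G_I$ annihilates $F_\sigma$ whenever $\sigma$ is constant on $I$.

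We first show that $\|p_{t_0}\|_*\le2^{O(1+|J|)}$ for some $t_0=O(k)$. The function $p_1$ is a product over blocks, and each factor has norm $2^{O(k)}$. By the overlaps above, $G_I$ maps the factor on a block $I$ to
$$\big(1+3\cdot2^{-|I|}+2\cdot4^{-|I|}\big)^{-1}\sum_sF_s^{\otimes I}.$$
Insert $1=G_I+(1-G_I)$ on each block outside $J$. This gives $p_1=\sum_Su_S$, where $S$ is the set of blocks that receive $1-G_I$. Within distance $O(k)$ of a block outside $J$, all gates of level $O(k)$ belong to $\mathcal G$, since $k\le\delta^2T$.

Apply $\lfloor k/4\rfloor$ levels to $u_S$. Suppose two adjacent blocks outside $S$ and $J$ start with different spins. Then a wall persists between their midpoints and produces at least $k/5$ wall gates there. Summing over block spins with Eq. (B2), the norm afterwards is at most
$$2^{O(1+|J|+k|S|)}\big(1+5\cdot0.9^{k/5}\big)^n=2^{O(1+|J|+k|S|)}.$$

Continue in stages $j=1,2,\dots$ of $s_j=2^jk$ levels each. If $G_Iu=0$, then one level later the function is annihilated by $G_{I'}$, where $I'$ extends $I$ by one site at each end. Indeed, some interval between $I$ and $I'$ cuts no gate of that level, and its projection commutes with the level. So after stage $j$, the evolved $u_S$ is annihilated by $G_{I^j}$ for each $I\in S$, where $I^j$ extends $I$ by $2s_j$ sites at each end.

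Greedily choose $S_j\subseteq S$ with mutual distances above $7s_j$ and $|S_j|\ge|S|/(20\cdot2^j)$. Take an optimal expansion at the start of stage $j$, evolve it, and apply $\prod_{I\in S_j}(1-G_{I^j})$. This last step leaves the function unchanged. It removes every trajectory except those ending with a wall in each $I^j$, $I\in S_j$. By Lemma 6(i), those have at least $(s_j-1)|S_j|$ wall gates. The stage therefore multiplies the norm by at most
$$\big(2\cdot0.9^{s_j-1}\big)^{|S_j|}\le2^{-k|S|/200}.$$
After an absolute number of stages, the norm is at most $2^{O(1+|J|)-k|S|}$. Summing over $S$ proves the bound on $\|p_{t_0}\|_*$.

Now evolve an optimal expansion of $p_{t_0}$. Equation (B5) follows from (B2) and (B3). For Eq. (B4), take $t_1-t_0$ to be a large constant and use Eq. (B2) and Lemma 6(ii) with $r=1$. The only walls not covered by that lemma touch $J$, and there are $O(|J|)$ of them. ∎

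## Appendix C: A lower bound on the channel eigenvalues

**Lemma 8.** *Let $A'\subseteq\Omega$ be a union of blocks, with boundary bonds $\partial A'$. If $a$ vanishes on $A'$, then*
$$p(a)\ge(1-n^{-2})\,2^{|A'|-|\Omega|-|J|}\prod_{y\in\partial A'}c_0\,(4/5)^{h(y)} .$$

*Proof.* Use two one-site functions, $\mathbf 1[a=0]$ with label 0 and the constant $\frac12$ with label 1. Each level-1 gate produces $\frac45([0]+[1])$. Each later wall gate produces $\frac25([0]+[1])$. Thus
$$p(a)=\sum_{E\supseteq\operatorname{supp}a}v(E)\,2^{-|E|},\tag{C1}$$
where $v(E)\ge0$ is the total weight of trajectories that end with label 1 exactly on $E$.

The weight of a trajectory times $2^{-|E|}$ is its probability under a random process $\eta$, as in Ref. [14]. In this process each level-1 gate and each wall gate independently outputs 1 with probability $\frac15$. Let $q_t$ be the probability that a given level-$t$ gate outputs 1. We claim that
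$$q_t\le\tfrac4{15}(16/25)^{t-1}.\tag{C2}$$

By Eq. (C1), $q_t=p_t(a)$ for each of the 15 nonzero strings $a$ supported on that gate. Put $N_I=2^{-|I|}\mathbf 1[a\ne0,\ \operatorname{supp}a\subseteq I]$. A level that cuts both ends of $I$ maps $N_I$ to $\frac4{25}\sum_{I'}N_{I'}$. The sum is over the four ways of moving each end by one site, and $N_\emptyset=0$. The levels are self-adjoint, and $\sum_aN_{I'}(a)p_0(a)\le1$. Taking $I$ to be the two sites of the gate gives $\frac{15}4q_t\le(16/25)^{t-1}$, as claimed.

We now bound $v(\Omega\setminus A')$. Trace each final wall $y$ backwards along a path of $h(y)$ gates, at levels $h(y)+1,\dots,2$. If $h(y)>0$, a first step exists, because a gate on a block boundary has even level and so is the parent of a gate of $\mathcal G$. Each later step has two choices. Since $k^2\gg T$, Kolmogorov's maximal inequality shows that at least $2^{h(y)}/4$ paths stay within $k/3$ of $y$. Such paths from different walls do not meet. Each choice of paths defines a trajectory $\tau$ with no other walls.

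Suppose $\eta$ is 0 on the inputs of the wall gates of $\tau$ and on the whole final configuration. Then the sum $\tau\oplus\eta$ modulo 2 is a trajectory with the same final configuration as $\tau$. Its weight is $(2/5)^{\sum_yh(y)}\Pr[\eta]$. Distinct pairs $(\tau,\eta)$ give distinct trajectories, since tracing back the final walls recovers $\tau$.

The process $\eta$ is an increasing function of independent bits. Harris's inequality [17] says that decreasing events in independent bits are positively correlated. So the required event has probability at least $\prod(1-q_t)$, taken over the gates whose outputs are constrained. By Eq. (C2), each path contributes at least a positive constant. The final outputs in $J$ contribute at least $2^{-|J|}$. The other final outputs have level above $2\delta T$ and together contribute at least $1-n^{-2}$. Summing over $\tau$ and using Eq. (C1) proves the lemma. ∎

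Define
$$\mu_A=2^{|\Omega|-|A|}\min\{p(a):a\text{ vanishes on }A\},$$
and define $\mu_B$ in the same way. Apply Lemma 8 to the union of the holes of $A$ longer than $T$, and likewise for $B$. For any pattern with a hole, this gives
$$\mu_A,\ \mu_B\ge2^{-O(\kappa)}.\tag{C3}$$

## Appendix D: A pointwise bound on the pair probability

Encode a pattern as a spin configuration $\pi$ on $\Omega$. A block has spin $0$ if it lies in all of $A,B,C$. It has spin $\alpha$, $\beta$ or $\gamma$ if it lies only in $A$, $B$ or $C$, respectively. It has spin $+$ otherwise. On pairs with this pattern, $F_\pi$ takes a constant value $f_\pi>0$.

**Lemma 9.** *If the pattern of $(a,b)$ has a hole, then $p(a,b)\le2^{-c_1\kappa}f_\pi\sqrt{\mu_A\mu_B}$.*

*Proof.* **Step 1: positive weights.** Pointwise, we have $[-]\le[+]$, and $[s]\ge\frac14[0]$ for $s\in\{\alpha,\beta,\gamma\}$. Since linearly dependent pairs commute, we also have
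$$[\alpha]+[\beta]+[\gamma]-\tfrac12[0]\le2\big([+]+[-]\big).$$
The last case of Eq. (B1) is therefore bounded above by the rules
$$\begin{aligned}\{0,+\}&\mapsto\tfrac15[+]+\tfrac3{20}\big([\alpha]+[\beta]+[\gamma]\big)+\tfrac18[0],\\ \{s,s'\}\subset\{\alpha,\beta,\gamma\}&\mapsto\tfrac25[+]+\tfrac1{10}\big([s]+[s']\big)+\tfrac7{40}[0].\end{aligned}\tag{D1}$$

In the expansion of $p_{t_1}$, replace $w_1$ by $|w_1|$ and every $-$ by $+$. Evolve to level $T$ with Eq. (D1) and the first two cases of Eq. (B1). Averaging preserves pointwise inequalities, so
$$p(a,b)\le\sum_{\text{trajectories}}\text{weight}\cdot F_\sigma(a,b),\tag{D2}$$
where $\sigma$ is the final configuration and the weights, which include $|w_1|$, are nonnegative.

Divide the five spins into the *classes* $\{0,\gamma\},\{\alpha\},\{\beta\},\{+\}$. A gate with both inputs in one class has its output in that class. So Lemma 6 and (B3) apply to *class walls*, meaning walls between different classes. Let $N$ be the number of gates whose inputs lie in different classes.

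**Step 2: a weighted count of trajectories.** Let $A(\sigma)$ be the set of sites with spin $0$ or $\alpha$, and $B(\sigma)$ the set with spin $0$ or $\beta$. At level $t_1$, call all sites of $A(\sigma)$ *old for $A$*. When a later gate outputs $0$ or $\alpha$, its two sites are old for $A$ if at least one input was, and are *new for $A$* otherwise. Label $B(\sigma)$ in the same way.

Put $r=\sqrt2$ and $g=\sqrt5/2$. Multiply the weight of each gate by the following factors.

- For each of $A$ and $B$, a factor $r^{\Delta}$, where $\Delta$ is the change in the number of new sites.
- For each of $A$ and $B$, a factor $g$ if exactly one input is old.
- A factor $\frac45$ at a *birth*, which has inputs $\{\alpha,\gamma\}$ or $\{\beta,\gamma\}$ and output $0$.
- A factor $\frac54$ at a *retreat*, which has an input $0$ new for $B$ and output $\alpha$, or an input $0$ new for $A$ and output $\beta$.

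If both inputs lie in $A(\sigma)$, the first two factors for $A$ multiply to $1$ or to $g/r<1$. The same holds for $B$. In particular, the modified weight is at most 1 for equal inputs.

For unequal inputs, the table bounds the sum of the modified weights, up to exchanging $\alpha$ and $\beta$. The columns give the labels for whichever of $A(\sigma),B(\sigma)$ contain exactly one input.

| Inputs | All new | One old, one new | All old |
|---|---|---|---|
| $0,\gamma$ | $\frac25(2+\frac12)=1$ | $\frac25g(r+\frac1r)<0.95$ | $\frac45g^2=1$ |
| $+,\gamma$ | $\frac45$ | – | $\frac45$ |
| $+,\alpha$ | $\frac25(r+\frac1r)<0.85$ | – | $\frac45g<0.90$ |
| $0,\alpha$ | $\frac25(r+\frac5{4r})<0.92$ | – | $\frac45g<0.90$ |
| $\alpha,\gamma$ | $\frac1{2r}+\frac{19}{50}r<0.90$ | – | $\frac{22}{25}g<0.99$ |
| $\alpha,\beta$ | $\frac34$ | $g(\frac1{2r}+\frac{11}{40}r)<0.84$ | $\frac{31}{32}$ |
| $0,+$ | $\frac45$ | $g(\frac{43}{80r}+\frac{11}{40}r)<0.87$ | $\frac{31}{32}$ |

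Every entry is at most 1, and entries with inputs in different classes are below $0.99$.

**Step 3: births are offset by retreats.** Give the five spins the graph distance in which each of $0,+$ is adjacent to each of $\alpha,\beta,\gamma$. Define the *variation* of a configuration as the sum of the distances between neighbouring spins. Let $\ell$ be the variation at level $t_1$, which is at most twice the number of walls.

Perform each level in two operations. First insert each output between its two inputs. Outputs lie on shortest paths between the inputs, so the variation is unchanged. Then delete the inputs. Each input equals its outer neighbour, since both came from one parent. So the only nontrivial deletions have the form $s,u,u,s'\to s,s'$, where $s,s'$ are outputs. Deletions never increase the variation.

Now count the walls between $B(\sigma)$ and its complement. An insertion adds two if it is a birth from $\{\alpha,\gamma\}$, and otherwise changes nothing. At most $\ell$ such walls remain at the end. A deletion removes either none or two of them. At most $\ell$ deletions reduce the variation.

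A deletion that removes two and preserves the variation must have $u=0$ and $\{s,s'\}=\{\alpha,\gamma\}$. If $u$ is new for $B$, the gate with output $\alpha$ is a retreat, and no retreat arises twice in this way. If $u$ is old for $B$, two walls of the old set disappear. The number of those walls never increases, so this happens at most $\ell/2$ times.

Hence births from $\{\alpha,\gamma\}$ exceed retreats with output $\alpha$ by at most $2\ell$. The same holds with $\beta$ in place of $\alpha$. The birth and retreat factors therefore multiply to at least $(4/5)^{4\ell}\ge6^{-\#\text{initial walls}}$.

Let $N_A$ count the gates with exactly one input old for $A$, and let $A^{\rm new},A^{\rm old}$ be the final sets of new and old sites. Use the same notation for $B$. The table and Eqs. (B4) and (A3) give
$$\sum_{\text{trajectories}}\text{weight}\cdot2^{(|A^{\rm new}|+|B^{\rm new}|)/2}\,(5/4)^{(N_A+N_B)/2}\,0.99^{-N}\le2^{O(\delta\kappa)}.\tag{D3}$$

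In the remaining steps, fix a trajectory with $F_\sigma(a,b)\ne0$. Then $a$ vanishes on $A(\sigma)$, $b$ vanishes on $B(\sigma)$, and $a+b$ vanishes wherever $\sigma_i\in\{0,\gamma\}$.

**Step 4: the old sites.** We claim that
$$2^{|A^{\rm old}|}(4/5)^{N_A}\le2^{O(\delta\kappa)}\,2^{|A|}\mu_A,\tag{D4}$$
and likewise for $B$.

Apply Lemma 6(i) to the two labels "old" and "not old". With two labels, a wall gate changes exactly one site, so the chains of different final walls are disjoint. The left side of Eq. (D4) is thus at most the product, over maximal intervals $D$ of $A^{\rm old}$, of
$$\phi(D)=2^{|D|}\prod_{y\in\partial D}(4/5)^{\max(h(y)-t_1,\,0)} .$$

First let $|D|<\delta T/4$. If $D\not\subseteq J$, both exponents exceed $\delta T$, so $\phi(D)\le1$. The intervals inside $J$ contribute at most $2^{|J|}$ in total.

Every longer $D$ contains whole blocks. These lie in a single hole $I$ of $A$ with $|I|\ge\delta T/5$, and $D$ extends beyond $I$ by at most $2k$ sites on each side. Among the long intervals attached to $I$, keep only the factors of $4/5$ from the two outermost ends. Heights change by at most 1 per bond, $5/4<2$, and $t_1=O(k)$. Hence the product of their $\phi(D)$ is at most
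$$2^{|I|+O(k)}\prod_{y\in\partial I}(4/5)^{h(y)} .$$
There are at most $5\kappa/(\delta T)$ such holes, so the factors $2^{O(k)}$ multiply to $2^{O(\delta\kappa)}$. Lemma 8, applied to the union $A'$ of these holes, now gives Eq. (D4).

**Step 5: evaluating $F_\sigma$.** Put $\xi(+)=0$, $\xi(\alpha)=\xi(\beta)=\frac12$ and $\xi(\gamma)=\xi(0)=1$. Then
$$F_\sigma(a,b)/f_\pi=2^{(|A(\sigma)|+|B(\sigma)|-|A|-|B|)/2}\;2^{\sum_i(\xi(\sigma_i)-\xi(\pi_i))}.$$
Call site $i$ a *mismatch* if $\sigma_i\notin\{0,\gamma\}$ and $\sigma_i\ne\pi_i$. Let $m$ be the number of mismatches.

Inside $C$, the difference $\xi(\sigma_i)-\xi(\pi_i)$ is at most $0$, and at most $-\frac12$ at a mismatch. The same holds on a block outside $C$ where $\sigma$ is constant, because its spin must be $+$ or agree with $\pi$.

Let $S$ be the set of remaining blocks. Each contains a site with spin outside $\{0,\gamma\}$, and hence a class wall. So $N\ge Mk|S|$ by (B3), and
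$$\sum_i(\xi(\sigma_i)-\xi(\pi_i))\le3k|S|-m/2\le3N/M-m/2 .$$
For large $M$, combining this with Eqs. (D2)–(D4) gives
$$p(a,b)\le2^{O(\delta\kappa)}f_\pi\sqrt{\mu_A\mu_B}\;\max2^{-c(N+m)},\tag{D5}$$
where the maximum is over trajectories with $F_\sigma(a,b)\neq0$.

**Step 6: $\kappa=O(N+m)$.** Partition the ring into windows of between $T$ and $2T$ sites. Assign each hole to the window containing its leftmost site. The holes assigned to one window contribute at most $9T$ to $\kappa$.

The *neighbourhood* of a window consists of the sites within distance $4T$ of it. Let $\Omega^*\subseteq\Omega$ be the set of sites within distance $T/2$ of the complement of $C$. Call a window *busy* if its neighbourhood contains a final class wall inside $\Omega^*$, or at least $T/4$ mismatches. By Lemma 6(i), such a wall yields at least $T/4$ gates counted by $N$, all within distance $T$ of it. Each gate or mismatch serves $O(1)$ windows. So busy windows contribute $O(N+m)$ to $\kappa$.

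Consider a window that is not busy and has a hole $I$ assigned to it. Some block outside $C$ lies within distance $2T$. It contains a site with a spin $s\notin\{0,\gamma\}$. Take the maximal interval around this site that lies in both $\Omega^*$ and the neighbourhood. It has no class wall, so $\sigma=s$ throughout it.

If this interval reached an end of $\Omega^*$, its last $\lfloor T/2\rfloor$ sites would lie in $C$ and be mismatches, and the window would be busy. So the whole neighbourhood lies in $\Omega^*$, and $\sigma=s$ on it.

If $I$ is a hole of $A$, then $a$ is nonzero on the block to its left, so $s\ne\alpha$. If $I$ is a hole of $B$, then similarly $s\ne\beta$. In both cases, and also if $I$ is a hole of $C$, the first $\min(|I|,T)$ sites of $I$ are mismatches. Each site lies in at most three holes, so these windows contribute at most $3m$ to $\kappa$.

Thus $\kappa=O(N+m)$. For small $\delta$, Eq. (D5) proves the lemma. ∎

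## Appendix E: Proofs of the main results

**Lemma 10.** *Let $\sigma$ be any configuration of the six spins. Let $|\zeta_c|\le1$ for all strings $c$. Let $\varphi(a,b)$ satisfy $|\varphi|\le1$ and depend only on the sites with spin $\alpha$, $\beta$ or $\gamma$. Then for every state $\rho$ and all vectors $x,x'$,*
$$\Big|\sum_{a,b}x_ax'_b\,\zeta_{a+b}\,\varphi(a,b)\,F_\sigma(a,b)\operatorname{Tr}[\rho P_aP_b]\Big|\le2^{(|A(\sigma)|+|B(\sigma)|)/2-|\Omega|}\,\|x\|_2\|x'\|_2 .$$

*Proof.* Let $n_s$ be the number of sites with spin $s$, and put $n_\pm=n_++n_-$. Only strings $c=a+b$ that vanish on the sites with spin $0$ or $\gamma$ occur. For these, put $z_c=\zeta_c\operatorname{Tr}[\rho P_c]$. A reduced state has purity at most 1, so $\|z\|_2^2\le2^{n_\pm+n_\alpha+n_\beta}$.

Fix the free Pauli strings $u,v,w$ on the $\alpha$, $\beta$ and $\gamma$ sites. This fixes $\varphi$ and selects slices $x_{vw}$, $x'_{uw}$ and $z_{uv}$. Multiplying $P_a$ by $P_b$ produces no phase on these sites.

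On the $\pm$ sites, let $X,X',Z$ be the operators whose Pauli coefficients are these slices, partially transposed on the $-$ sites. Transposition reverses the order of multiplication, which supplies the sign $\chi$. Apart from $\varphi$ and the normalization $4^{-n_\pm}2^{-n_\alpha-n_\beta-n_\gamma}$ of $F_\sigma$, the remaining sum is $2^{-n_\pm}\operatorname{Tr}[ZXX']$. Its modulus is at most
$$2^{-n_\pm}\|Z\|_2\|X\|_2\|X'\|_2=2^{n_\pm/2}\|z_{uv}\|_2\|x_{vw}\|_2\|x'_{uw}\|_2 .$$
The same trace inequality, applied to the three matrices of slice norms, bounds the sum over $u,v,w$ by $2^{n_\pm/2}\|z\|_2\|x\|_2\|x'\|_2$. The total exponent of 2 is $-n_\pm-n_\gamma-(n_\alpha+n_\beta)/2$, which is the one claimed. ∎

**Proof of Proposition 5.** The indicator of a pattern is a product of a function of $a$, a function of $b$ and a function of $a+b$. It can therefore be absorbed into $x$, $x'$ and $\zeta$ in Lemma 10.

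*Patterns with a hole.* Let $u=p/f_\pi$, restricted to the pattern. On a block with $\pi=+$, the pair $(a,b)$ ranges over two Clifford orbits. Split a function of this pair into a constant, a multiple of $\chi$, and a remainder with zero mean on both orbits. The three maps have norms at most $1,1,2$ for the supremum norm.

Doing this on all such blocks gives $u=\sum_\lambda u_\lambda$, where $\lambda$ selects one part on each block. Let $j(\lambda)$ be the number of remainders selected.

Fix $(a,b)$ on the remainder blocks, in at most $2^{8kj(\lambda)}$ ways. For each choice apply Lemma 10, with $\sigma$ obtained from $\pi$ by putting $-$ on the blocks that select $\chi$. By the definition of $\mu_A$,
$$2^{|A|-|\Omega|}\mu_A\sum_{a\text{ vanishing on }A}x_a^2\le\sum_ax_a^2p(a),$$
and likewise for $B$. So the proposition holds with
$$\Lambda=(\mu_A\mu_B)^{-1/2}\sum_\lambda2^{8kj(\lambda)}\|u_\lambda\|_\infty .\tag{E1}$$

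We estimate $u_\lambda$ in two ways. Lemma 9 gives
$$\|u_\lambda\|_\infty\le2^{j(\lambda)-c_1\kappa}\sqrt{\mu_A\mu_B}.\tag{E2}$$

For the second estimate, use the expansion of $p$ in Lemma 7. Group the configurations by the set $S$ of blocks outside $C$ that contain a wall, and by the spins of the other blocks outside $C$. Since $C$ has at most $\kappa/k$ holes, there are at most $6^{|S|+\kappa/k+1}$ groups for each $S$.

On the pattern, $|F_\sigma|/f_\pi\le2^{|C\cap\Omega|+4k|S|}$. On a block with $\pi=+$ outside $S$, the factor of $F_\sigma$ is zero, constant, or a multiple of $\chi$, as determined by the group. So each group contributes to at most $3^{|S|}$ choices of $\lambda$, all with $j(\lambda)\le|S|$. Subadditivity of $t\mapsto t^\theta$ and Eqs. (B5) and (A3) give, for large $M$,
$$\sum_\lambda2^{9kj(\lambda)}\|u_\lambda\|_\infty^\theta\le2^{O((\theta+\delta)\kappa)}\sum_S2^{(O(1)-\theta M/10)k|S|}\le2^{O((\theta+\delta)\kappa)}.\tag{E3}$$

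In Eq. (E1), write $\|u_\lambda\|_\infty=\|u_\lambda\|_\infty^{1-\theta}\|u_\lambda\|_\infty^\theta$. Equations (E2), (E3) and (C3) give
$$\Lambda\le2^{-(1-\theta)c_1\kappa}\,(\mu_A\mu_B)^{-\theta/2}\,2^{O((\theta+\delta)\kappa)}\le2^{-c_1\kappa/2}$$
once $\theta$ and $\delta$ are small.

*The pattern without holes.* Here $\mathcal G$ is the whole circuit and $J=\emptyset$. By Eq. (B5), the total absolute weight is $O(1)$, and the nonconstant configurations carry $O(n^{-2})$ of it. Each $F_s^{\otimes n}$ is invariant, so $\langle F_s^{\otimes n},p\rangle=\langle F_s^{\otimes n},p_0\rangle=1$. Different constant configurations have overlap at most $2^{-n}$. Hence
$$w(s,\dots,s)=1+O(n^{-2})\quad\text{for each spin }s.\tag{E4}$$

Among the constant configurations, only $+$ and $-$ are nonzero on this pattern. By Lemma 10, they contribute at most $(2+O(n^{-2}))2^{-n}\|x\|_2^2$.

If a nonconstant $\sigma$ contributes, then $A(\sigma)$ and $B(\sigma)$ lie within the set $S$ of blocks that contain a wall. By Lemma 10 and Eq. (B5), these configurations contribute at most
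$$O(1)\sum_{S\ne\emptyset}2^{(2-M/10)k|S|}\,2^{-n}\|x\|_2^2=O(n^{-2})\,2^{-n}\|x\|_2^2 .$$
Finally, Lemma 8 with $A'=\emptyset$ gives $p(a)\ge(1-n^{-2})2^{-n}$. So $\Lambda=2+O(n^{-2})$. ∎

**Proof of Theorem 1.** The bound on $W_{\mathcal E}$ was just shown. The lower bound in Eq. (2) follows by taking $\rho=\mathbb I/2^n$.

A pattern is determined by its holes. Each hole is one of at most $n^2$ intervals and contributes at least $k$ to $\kappa$. Thus
$$\sum_{\text{patterns with a hole}}2^{-c\kappa}\le(1+2^{-ck})^{3n^2}-1\le n^{-2}.$$
Add the terms with $a=b$ and the pattern without holes, and undo the conditioning of Appendix A. This gives $\mathsf S(\rho,X)\le(3+O(n^{-2}))\,\mathsf S(\mathbb I/2^n,X)$, which implies Eq. (A1) for large $n$. As shown in Appendix A, both conclusions pass to larger depths and to ensembles that end with $\mathcal B_T$. ∎

**Proof of Proposition 2.** Let $\mathcal Z$ index the diagonal Pauli operators. Take $\rho=|0\rangle\langle0|^{\otimes n}$, $X=\sum_{a\in\mathcal Z\setminus\{0\}}P_a$ and $O=\mathcal M[X]$. With $\nu=|L\cap\mathcal Z|-1$, Eq. (A2) gives
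$$R_T\ge\mathbb E\nu^2/\mathbb E\nu\ge\mathbb E\nu .$$
A weight-one Pauli operator keeps weight one through a layer with probability $\frac25$. If it does so throughout, it ends up diagonal with probability $\frac13$. So $\mathbb E\nu\ge\frac n3(\frac25)^T$. This is the mechanism behind the depth lower bound for anticoncentration [14].

For $T\ge K\log n$, continue the expansion of Lemma 7 through the additional levels. Neither the total absolute weight nor that of the nonconstant configurations increases, so Eq. (E4) still holds. Summing $p(a,b)$ over $\mathcal Z^2$ gives $\mathbb E(\nu+1)^2=6+O(n^{-2})$. Summing $p(a,0)$ over $\mathcal Z$ gives $\mathbb E(\nu+1)=2+O(n^{-2})$, with the main terms coming from the spins $0$ and $\beta$. Hence $\mathbb E\nu^2/\mathbb E\nu=3+O(n^{-2})$. ∎
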